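# Scrambling time for analogue black holes from the fluid equations, in AdS space and in the laboratory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scrambling time of an acoustic black hole has been estimated as $(\beta/2\pi)\ln(S/\beta E)$ by assuming that its horizon responds to an infalling energy $E$ as a gravitational horizon does. We derive the response from the nonlinear Euler equations. The derivation covers every radial barotropic flow with a nondegenerate acoustic horizon, either Newtonian or on a static spacetime such as Schwarzschild-AdS. We prove that a weak sound pulse translates the Kruskal coordinate of the outgoing sound rays, with an error that is uniform in time, and we compute the translation. It is generically proportional to $\sqrt E$. In the ray approximation for Hawking phonons, the mutual information of the thermofield double state is then lost at $t_*=(\beta/4\pi)\ln(1/E)+\text{const}$, so the leading coefficient is half the gravitational one. We determine the constant and its optimal value over pulse shapes. For a Tonks-Girardeau gas in a straight channel the translation vanishes exactly.

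## 1 Introduction

Quantum effects near astrophysical horizons are beyond the reach of observation, but their counterparts in moving media are not. Unruh showed that sound in a transonic flow propagates on a black hole geometry [1], and thermal Hawking radiation has since been measured in a condensate [2]. It is natural to ask whether such systems also reproduce the way in which black holes scramble information [3, 4].

Shenker and Stanford gave scrambling a geometric form [5]. An energy $E$ dropped into a black hole a time $t_w$ in the past creates a Dray-'t Hooft shock wave [6], which shifts outgoing null rays by an amount proportional to $Ee^{2\pi t_w/\beta}$. When the shift is of order one, corresponding regions $A$ and $B$ of the thermofield double state (TFD) lose their mutual information. The argument has been extended to charged and more general static black holes [7, 8] and to charged perturbations [9]. Fast scrambling has also been found on string worldsheet horizons [10, 11].

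Wang, Yu and Ge [12] applied this construction to an acoustic black hole embedded in the spacetime

$$ds^2=-(r^2-r_0^2)\,dt^2+\frac{dr^2}{r^2-r_0^2}+r^2d\phi^2 .\tag{1.1}$$

They took the sound speed $c=1/\sqrt3$ and the velocity $v=-cr_s/r$, with the acoustic horizon at $r_s>r_0$. They fixed the shift by the first law $dM=T\,dS$, with $S=\pi r_s/2$, and evaluated the mutual information from geodesic lengths. For $r_s\gg r_0$ they obtained

$$t_*\approx\frac{\beta}{2\pi}\ln\frac{2S}{\beta E}.\tag{1.2}$$

An acoustic metric, however, does not obey the Einstein equations, so the first law is an assumption in this setting. The shift has to come from the fluid.

Parts of the fluid problem have been studied. Transonic accretion is linearly stable [13], and black hole flows in condensates relax after being disturbed [14]. Perturbations are known to deform the acoustic metric and to move the instantaneous sonic point in either direction [15, 16, 17]. The growth rate $2\pi/\beta$ has been found for test bodies near an acoustic horizon [18], and holographic entanglement has been computed in a steady transonic flow [19]. To our knowledge, none of this work derives the shift of the outgoing rays or the scrambling time that follows from it.

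Here we derive both. For a generic pulse we find

$$t_*=\tau+\frac{\beta}{4\pi}\ln\frac{E_*}{\vartheta^2E}+O(\sqrt E).\tag{1.3}$$

In this formula $\tau$ is the infall time, $E_*$ is an explicit energy proportional to the horizon area, and $\vartheta<1$ describes the shape of the pulse. The result holds for any barotropic equation of state for which a certain coefficient $\chi$ is nonzero, in any dimension, and in particular for all $r_s>r_0$ in (1.1). The statements about the flow and its rays are proved for the full nonlinear equations. The only further approximation is that the Hawking phonons are a test field carried along those rays.

In section 2 we send a pulse into the flow and obtain the shift. In section 3 we compute the mutual information and the scrambling time, and we apply the result to AdS and to laboratory flows. Section 4 discusses its range of validity. Appendix A recalls the TFD, and Appendix B proves a decay estimate used in section 2.

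## 2 The set up

Consider a static background with radial metric $-N(x)^2dt^2+dx^2$ and transverse area $\Sigma(x)$. A barotropic test fluid has number density $n$, enthalpy per particle $h(n)$, and sound speed given by $c^2=d\ln h/d\ln n\in(0,1)$. Its radial velocity relative to static observers is $v=\tanh\zeta$. All given functions are smooth. The equations of motion are

$$\partial_t(\Sigma n\cosh\zeta)+\partial_xJ=0,\qquad \partial_t(h\sinh\zeta)+\partial_x\mathcal B=0,\tag{2.1}$$

with $J=N\Sigma n\sinh\zeta$ and $\mathcal B=Nh\cosh\zeta$. Define

$$c=\tanh\sigma,\qquad dy=c\,d\ln n,\qquad \Gamma=1+\frac{d\sigma}{dy}.\tag{2.2}$$

Divide the second equation in (2.1) by $h$, and add or subtract $c/\Sigma n$ times the first. For the Riemann variables $R_\pm=\zeta\pm y$ this gives

$$(\partial_t+\Lambda_\pm\partial_x)R_\pm=-\partial_xN\mp\frac{cv}{1\pm cv}\,N\partial_x\ln\Sigma,\qquad \Lambda_\pm=N\tanh(\zeta\pm\sigma).\tag{2.3}$$

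The curves $dx/dt=\Lambda_\pm$ are the outgoing and ingoing sound rays.

A Newtonian fluid in a potential $\Phi$ obeys (2.3) with $R_\pm=v\pm y$, $\Lambda_\pm=v\pm c$ and right side $-\partial_x\Phi\mp cv\,\partial_x\ln\Sigma$. Every step below applies to it. One takes $n$ to be the mass density, replaces $(\zeta,\sigma)$ by $(v,c)$, sets the factors $N$ and $h$ to one, and drops $v^2$, $cv$ and $c^2$ relative to one. Then $\Gamma$ is the fundamental derivative of gas dynamics [20].

### 2.1 Kruskal-Szekeres coordinates

By an acoustic black hole we mean a smooth steady solution $\bar R_\pm$ on a neighbourhood of an interval $[0,x_b]$, whose ray speeds $\lambda_\pm$ satisfy

$$\lambda_-<0,\qquad \lambda_+(0)=0,\qquad \kappa=\partial_x\lambda_+(0)>0,\qquad \lambda_+>0\ \text{ on }(0,x_b].\tag{2.4}$$

The horizon is at $x=0$, and its inverse temperature is $\beta=2\pi/\kappa$. The source and the detector sit at $x_b$, which in AdS is the cutoff surface.

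The function

$$X(x)=x\exp\int_0^x\Big(\frac{\kappa}{\lambda_+(s)}-\frac1s\Big)ds\tag{2.5}$$

is smooth and increasing. It obeys $\lambda_+\,dX/dx=\kappa X$, and $dX/dx=1$ at the horizon. From now on we measure ray speeds in the coordinate $X$, write a prime for $d/dX$, and put $\ell=X(x_b)$. Then $\lambda_+=\kappa X$ exactly, and the Kruskal coordinate

$$U=-Xe^{-\kappa t}\tag{2.6}$$

is constant along the outgoing rays of the steady flow.

### 2.2 The infalling pulse

Let $\delta R_\pm=R_\pm-\bar R_\pm$ and $j=dx/dX$. With all coefficients evaluated on the steady flow, define

$$Z=\frac{\Sigma n}{hc},\qquad m=\frac{Z'}{2Z},\qquad w_\pm=\frac{jh\sqrt Z}{2}(\cosh\zeta\pm c\sinh\zeta)\,\delta R_\pm,\qquad F_\pm=\lambda_\pm w_\pm.\tag{2.7}$$

To first order, the densities and fluxes in (2.1) change by

$$\begin{aligned} j\,\delta(\Sigma n\cosh\zeta)&=Z^{1/2}(w_+-w_-), & \delta J&=Z^{1/2}(F_+-F_-),\\ j\,\delta(h\sinh\zeta)&=Z^{-1/2}(w_++w_-), & \delta\mathcal B&=Z^{-1/2}(F_++F_-).\end{aligned}\tag{2.8}$$

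Substituting in (2.1), we find that for small $w=(w_+,w_-)$ the exact equations take the form

$$\partial_tw_\pm+\partial_XF_\pm=mF_\mp+Q_\pm,\qquad |Q_\pm|\le C|w|\,(|w|+|\partial_XW|)\big|_{W=w}.\tag{2.9}$$

The coefficient $m$ describes backscattering. The acoustic energy flux is $\delta J\,\delta\mathcal B=F_+^2-F_-^2$, so $F_-^2$ is the power of the ingoing wave.

We start from the steady flow at $t=0$ and prescribe the incident wave,

$$w(0,X)=0,\qquad F_-(t,\ell)=\epsilon g(t),\qquad E=\epsilon^2\int_0^\infty g^2\,dt.\tag{2.10}$$

Here $g\ne0$ is smooth and compactly supported in $t>0$, and $\epsilon>0$ is small. Outgoing waves leave freely through $X=\ell$. The constants $C$, and those implied by $O(\cdot)$, may depend on the steady flow and on $g$. They never depend on $\epsilon$, on time, or on the ray considered.

Appendix B shows that there are $\delta,\omega>0$ such that, for all small $\epsilon$, this problem has a smooth solution on $-\delta\le X\le\ell$ for all $t\ge0$, with

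$$|w|+|\partial_Xw|\le C\epsilon e^{-\omega t}.\tag{2.11}$$

The flow therefore returns to the same steady state. There is no lasting change of horizon radius to which a first law could be applied. The lasting effect is on the rays.

### 2.3 Null geodesics and the acoustic shock wave

Write the exact outgoing speed as $\Lambda_+=\kappa X+\xi(t,X)$. By (2.11), $|\xi|+|\partial_X\xi|\le C\epsilon e^{-\omega t}$. Variation of constants shows that an outgoing ray stays in $[-\delta,\ell]$ forever if and only if it solves

$$X_H(t)=-\int_t^\infty e^{-\kappa(s-t)}\,\xi\big(s,X_H(s)\big)\,ds.\tag{2.12}$$

For small $\epsilon$, the right side is a contraction in the supremum norm on continuous functions with values in $[-\delta,\ell]$. There is thus exactly one such ray, and $|X_H(t)|\le C\epsilon e^{-\omega t}$. It is the event horizon of the perturbed flow. We denote its initial position by

$$\alpha=X_H(0).$$

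For any other outgoing ray $X(t)$, the mean value theorem gives

$$\frac{d}{dt}\ln|X-X_H|=\kappa+O(\epsilon e^{-\omega t}).$$

The error is integrable over all time. Hence the ray that reaches the detector at time $t$ started from

$$X(0)=\alpha+\ell e^{-\kappa t}\,\big(1+O(\epsilon)\big).\tag{2.13}$$

Its Kruskal label is $U=-X(0)$ at the start and $\widetilde U=-\ell e^{-\kappa t}$ on arrival, so

$$\widetilde U=(U+\alpha)\,\big(1+O(\epsilon)\big).\tag{2.14}$$

This is the Dray-'t Hooft shift, now obtained from the Euler equations. It is a shock wave only in the gravitational sense, since the flow remains smooth.

The shift can be measured classically. A wavefront that would have arrived at $t_0$ arrives instead at

$$t=t_0-\frac1\kappa\ln\Big(1-\frac{\alpha}{\ell}e^{\kappa t_0}\Big)+O(\epsilon),\tag{2.15}$$

and it never arrives if $\alpha e^{\kappa t_0}\ge\ell$. A delay of this form is familiar in gravity [21].

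### 2.4 Strength of the shock wave

For a function of time write $\hat f=\int_0^\infty e^{-\kappa t}f\,dt$. From (2.12) and the bounds on $X_H$ and $\partial_X\xi$,

$$\alpha=-\hat\xi\big|_{X=0}+O(\epsilon^2).$$

We first express this through the ingoing wave at the horizon, and then relate that wave to the source.

At the horizon $\zeta=-\sigma$. To first order $\xi=N(\delta\zeta+\delta\sigma)$, which is

$$\xi=N\Big[\frac\Gamma2\,\delta R_++\frac{2-\Gamma}{2}\,\delta R_-\Big]+O(\epsilon^2).\tag{2.16}$$

The definitions (2.7) reduce there to

$$w_+=\tfrac12h\sqrt Z\,(1-c^2)\cosh\sigma\;\delta R_+,\qquad F_-=-Nhc\sqrt Z\cosh\sigma\;\delta R_-.\tag{2.17}$$

Since $\partial_XF_+=\kappa w_+$ at $X=0$, the transform of (2.9) gives $2\kappa\hat w_+=m\hat F_-+O(\epsilon^2)$. Thus

$$\widehat{\delta R}_+=-\frac{Ncm}{\kappa(1-c^2)}\,\widehat{\delta R}_-+O(\epsilon^2).\tag{2.18}$$

The steady equations fix $m$ at the horizon. Define there

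$$\mu=\frac{Nc}{1-c^2}\frac{\Sigma'}{\Sigma}.$$

The ratio $J/\mathcal B=\Sigma nv/h$ is constant, and its logarithmic derivative at $v=-c$ gives $\mu=N(\zeta'-y')$. It follows that

$$\kappa=N(\zeta'+\sigma')=\mu+\Gamma Ny'.$$

From (2.2) we also have $2m=\Sigma'/\Sigma+(2-\Gamma)(1-c^2)y'/c$. Eliminating $y'$ gives

$$\Gamma\,\frac{2Ncm}{1-c^2}=(2-\Gamma)\kappa+2(\Gamma-1)\mu.\tag{2.19}$$

Equations (2.16), (2.18) and (2.19) now yield $\hat\xi=N\chi\,\widehat{\delta R}_-+O(\epsilon^2)$, where

$$\boxed{\ \chi=\frac{2-\Gamma}{4}-\frac{(\Gamma-1)\,\mu}{2\kappa}\ }\tag{2.20}$$

Using (2.17) once more,

$$\alpha=\chi\sqrt{\frac{1-c^2}{c\,\Sigma nh}}\;\hat F_-(0)+O(\epsilon^2).\tag{2.21}$$

It remains to find $\hat F_-(0)$. On $[0,\ell]$ the transform of (2.9) reads

$$(X\hat F_+)'=X\big(m\hat F_-+O(\epsilon^2)\big),\qquad \hat F_-'=\frac{\kappa}{|\lambda_-|}\hat F_-+m\hat F_++O(\epsilon^2).$$

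Let $f_\pm$ solve the corresponding linear Volterra system,

$$f_+(X)=\int_0^X\frac sX\,mf_-\,ds,\qquad f_-(X)=1+\int_0^X\Big(\frac{\kappa f_-}{|\lambda_-|}+mf_+\Big)ds.\tag{2.22}$$

Its kernels are bounded, so it has a unique solution. Gronwall's inequality then gives $\hat F_\pm=\hat F_-(0)f_\pm+O(\epsilon^2)$. We define the infall time and the transmission factor by

$$\tau=\int_0^\ell\frac{dX}{|\lambda_-|},\qquad \mathcal T=\frac{e^{\kappa\tau}}{f_-(\ell)}.\tag{2.23}$$

To bound $\mathcal T$, note that

$$(f_-^2-f_+^2)'=\frac{2\kappa}{|\lambda_-|}f_-^2+\frac2Xf_+^2\ \ge\ \frac{2\kappa}{|\lambda_-|}(f_-^2-f_+^2).$$

Hence $f_->|f_+|$ and $f_-(\ell)\ge e^{\kappa\tau}$. The ratio $\varrho=f_+/f_-$ vanishes at $X=0$ and obeys

$$\varrho'=m(1-\varrho^2)-\Big(\frac1X+\frac\kappa{|\lambda_-|}\Big)\varrho,$$

so $|\varrho|\le\tanh\int_0^X|m|$. Integrating $(\ln f_-)'=\kappa/|\lambda_-|+m\varrho$, we get

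$$\operatorname{sech}\int_0^\ell|m|\,dX\ \le\ \mathcal T\ \le\ 1.\tag{2.24}$$

This is an imaginary-frequency version of a transmission bound of Visser [22]. Backscattering can weaken the shift but cannot cancel it.

Finally $\hat F_-(\ell)=\epsilon\hat g$, and (2.21) becomes

$$\boxed{\ \alpha=\epsilon\,\chi\,\mathcal T e^{-\kappa\tau}\sqrt{\frac{1-c^2}{c\,\Sigma nh}}\ \int_0^\infty e^{-\kappa t}g(t)\,dt+O(\epsilon^2)\ }\tag{2.25}$$

The fluid variables in this formula, and in those derived from it, are evaluated at the horizon. Equation (2.25) takes the place of the first law. The shift is linear in the amplitude and can have either sign.

## 3 Mutual information and scrambling time

We treat the outgoing phonons as a free chiral current transported along the outgoing rays. This is the usual ray approximation, which neglects the backscattering of these probe quanta. The backscattering of the pulse was included above. At $t=0$ the current is in the vacuum of the coordinate $X$, which is the TFD of the two sides of the horizon (Appendix A).

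Let $A$ consist of the phonons that reach the detector during $|t-t_w|\le\Delta/2$, and put $k=\kappa\Delta/2$. Let $B$ be the interval of the slice $t=0$ that holds their TFD partners when there is no pulse. As in [5, 12], $B$ is thus specified independently of the perturbation. We take $t_w$ large enough for $B$ to lie in $[-\delta,0]$.

By (2.13), the two regions occupy the following intervals at $t=0$, in units of $\ell e^{-\kappa t_w}$:

$$A=[a+e^{-k},\,a+e^{k}],\qquad B=[-e^{k},\,-e^{-k}],\qquad a=\frac{\alpha}{\ell}\,e^{\kappa t_w}.\tag{3.1}$$

For fixed $\Delta$, the endpoints of $A$ have errors $O(\epsilon)$ uniformly in $t_w$.

For disjoint intervals $[x_1,x_2]$ and $[x_3,x_4]$, define the cross ratio

$$\eta=\frac{(x_2-x_1)(x_4-x_3)}{(x_3-x_1)(x_4-x_2)}.$$

Arias, Casini, Huerta and Pontello [23] showed that the vacuum mutual information of the chiral current is

$$\mathcal I(\eta)=-\frac16\ln(1-\eta)+\pi\int_0^\infty\frac{s\,ds}{\sinh^2\pi s}\,\operatorname{Im}\ln{}_2F_1(1+is,-is;1;\eta).\tag{3.2}$$

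This function is continuous and increasing, and its expansion begins with $\eta^2/60$. The intervals (3.1) have length $2\sinh k$, and their centres are a distance $|a+2\cosh k|$ apart. Whenever they are disjoint,

$$I(A;B)=\mathcal I(\eta),\qquad \eta=\frac{\sinh^2k}{(\cosh k+a/2)^2}\,\big(1+O(\epsilon)\big).\tag{3.3}$$

No holographic formula enters here.

For $\alpha>0$ the intervals move apart as $t_w$ grows. For $\alpha<0$ they first pass through each other, because the pulse lets the partners escape to the detector. We count $I$ as infinite while they overlap. In both cases $I$ eventually decays as $e^{-4\kappa t_w}$.

The mutual information of a field does not vanish at a finite time. We therefore fix a threshold $I_c$ between zero and the unperturbed value, and define $t_*$ as the last $t_w$ at which $I\ge I_c$. Let $\eta_c<\tanh^2k$ be the least cross ratio with $\mathcal I(\eta_c)=I_c$. By (3.3), the last crossing occurs at $|a|=a_c+O(\epsilon)$, where

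$$a_c=2\Big(\frac{\sinh k}{\sqrt{\eta_c}}-\operatorname{sgn}(\alpha)\cosh k\Big)>0.\tag{3.4}$$

Consequently

$$t_*=\frac{\beta}{2\pi}\ln\frac{a_c\ell}{|\alpha|}+O(\epsilon),\tag{3.5}$$

and $t_*=\infty$ if $\alpha=0$. Inserting (2.25) and (2.10), we reach the main result. Whenever $\chi\hat g\neq0$,

$$\boxed{\ t_*=\tau+\frac{\beta}{4\pi}\ln\frac{E_*}{\vartheta^2E}+O(\sqrt E),\qquad E_*=\frac{2\kappa c\,\Sigma nh}{1-c^2}\Big(\frac{a_c\ell}{\chi\mathcal T}\Big)^2,\qquad \vartheta^2=\frac{2\kappa\,\hat g^2}{\int_0^\infty g^2dt}\ }\tag{3.6}$$

By the Cauchy-Schwarz inequality $\vartheta<1$, and $\vartheta\to1$ when $g$ approaches a nonzero multiple of $e^{-\kappa t}$ in $L^2$. For either sign of the shift, setting $\vartheta=1$ therefore gives the sharp lower bound on the constant term over all pulse shapes.

In the exceptional case $\chi\hat g=0$, equation (2.25) gives $|\alpha|\le CE$, and hence

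$$t_*\ge\frac{\beta}{2\pi}\ln\frac1E-C.\tag{3.7}$$

This is the only case in which the gravitational coefficient can occur.

The coefficient $\beta/4\pi$ does not depend on our choice of diagnostic. Any criterion that is met at a fixed value of $|a|$ gives (3.6) with its own $a_c$. This includes the vanishing of the geodesic mutual information used in [5, 12]. It also includes the requirement that the delay (2.15) reach a fixed fraction of $\beta$, which involves no quantum approximation.

Nor is the coefficient an effect of defining $E$ as the acoustic energy. Take a pulse with $\int g\,dt=0$ and $\hat g\ne0$. Integrating (2.9) over all time shows that $P_\pm=\int F_\pm dt$ obey $P_\pm'=mP_\mp+O(\epsilon^2)$, with $P_+(0)=P_-(\ell)=0$. Solving gives $P_\pm=O(\epsilon^2)$. By (2.8), the net particle number and the net Killing energy, whose flux is $\mathcal BJ$, supplied by this pulse are both $O(\epsilon^2)$. The shift is still of order $\epsilon$.

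### 3.1 Acoustic black holes embedded in AdS space

For the background (1.1), $N^2=r^2-r_0^2$ and $\partial_x=N\partial_r$. If the sound speed is constant, then $\Gamma=1$, so that for every flow profile

$$\chi=\frac14,\qquad \kappa=N^2\frac{d\zeta}{dr}\Big|_{r_s}.\tag{3.8}$$

Consider first the configuration of [12], with $c=1/\sqrt3$ and $v=-cr_s/r$, where we read $v$ as the velocity seen by static observers. It can be realized by a massless condensate with phase $\theta$ and Thomas-Fermi Lagrangian $(\partial\theta)^4/4b(r)$. The equations of this condensate are (2.1) with $n=h^3$ and $\Sigma=2\pi r/b$. Both $\mathcal B$ and $J$ are constant if

$$h\propto\frac{\sqrt{1-v^2}}{N},\qquad b\propto\frac{3r^2-r_s^2}{r^2(r^2-r_0^2)}.$$

Equation (3.8) gives $\kappa=\sqrt3\,(r_s^2-r_0^2)/2r_s$. This exceeds the value in [12] by the factor $1/(1-c^2)$, which comes from the relativistic addition of velocities.

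Let $\mathcal W=h^4/b$ be the enthalpy density at the horizon, and let $S=\pi r_s/2$. For every $r_s>r_0$, equation (3.6) becomes

$$t_*=\tau+\frac{\beta}{4\pi}\ln\left[\frac{128\sqrt3\,\pi\,\mathcal W\,a_c^2\ell^2}{\vartheta^2\,\mathcal T^2}\;\frac{S}{\beta E}\right]+O(\sqrt E).\tag{3.9}$$

In this flow $Z\propto r$. With the cutoff at $r_b$, (2.24) gives $2\sqrt{r_sr_b}/(r_s+r_b)\le\mathcal T\le1$. The combination $S/\beta E$ of (1.2) reappears in (3.9), but the coefficient of its logarithm is halved.

A second example needs no varying coupling. Take $\Sigma=2\pi r$ and a constant $c^2>1/2$, so that $n\propto h^{1/c^2}$. The steady flows are the level curves of

$$\ln\frac{\mathcal B^{1/c^2}}{|J|}=\frac{\ln\cosh\zeta}{c^2}-\ln|\sinh\zeta|+\frac{1-c^2}{c^2}\ln N-\ln r+\text{const}.$$

This function has a saddle at $\zeta=-\sigma$, $r_s^2=c^2r_0^2/(2c^2-1)$. Its second derivatives there are $2N^2/r_s^2$ in $\zeta$ and $-2r_0^2/(r_s^2N^2)$ in $r$. The separatrix with $d\zeta/dr=r_0/N^2$ at the saddle satisfies (2.4), and (3.8) gives $\kappa=r_0$.

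The acoustic horizon thus has the same temperature as the gravitational horizon it surrounds. Its scrambling time grows as $(2r_0)^{-1}\ln(1/E)$, compared with $r_0^{-1}\ln(1/E)$ in [5].

### 3.2 Laboratory flows

For a Newtonian gas with pressure $p\propto n^\gamma$ one has $\Gamma=(\gamma+1)/2$. In a straight channel with a potential barrier, or at the throat of a nozzle, $\mu=0$ and

$$\chi=\frac{3-\gamma}{8}.\tag{3.10}$$

For a dilute one-dimensional condensate and for shallow water, $\gamma=2$ and $\chi=1/8$.

The value $\gamma=3$ describes the Tonks-Girardeau gas and the one-dimensional Fermi gas, whose sonic horizons emit Hawking radiation [24]. In this case $y=c$, so $\Lambda_+=R_+$ in the coordinate $x$. For constant $\Sigma$, the equation for $R_+$ has the familiar decoupled form

$$\partial_tR_++R_+\partial_xR_+=-\partial_x\Phi.$$

Every outgoing ray can be traced back to $t=0$, where $R_+$ is unperturbed. Hence $R_+=\bar R_+$ at all times, and $\alpha=0$ exactly. This horizon has a temperature and an area, yet weak ingoing pulses never scramble it.

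## 4 Discussion and conclusion

We have derived the shock wave of an acoustic black hole from the equations of the fluid. The ray map is the same translation (2.14) as in gravity, and its effect grows at the same rate $2\pi/\beta$. The difference lies in the size of the translation. In gravity it is sourced by a stress tensor, which is quadratic in the infalling wave. In a fluid the wave changes the sound cones at first order, and (2.25) gives the part of this change that displaces the event horizon.

The scrambling time is therefore (3.6) rather than (1.2). It depends on the equation of state through $\chi$, so temperature and horizon area alone do not determine it. There is no conflict with the fast scrambling conjecture [4], because $S$ in (3.9) is a geometric area and does not count the states of the fluid.

The two laws can be distinguished with classical waves, using (2.15). According to (3.6), halving the amplitude of the pulse postpones scrambling by $(\beta/2\pi)\ln2$, while (1.2) predicts twice this. Reversing the sign of the pulse should also turn the delay into an advance, which is impossible for a shift proportional to $E$.

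Our results concern radial, classical pulses in an ideal test fluid. We make no claim for single quanta with $E\sim1/\beta$. A real medium also has a dispersive or viscous length, and we expect the ideal description to require that $|\alpha|$ exceed the resulting width of the horizon. The effects of this width, of the greybody factors of the probe phonons, and of pulses localized in the transverse directions remain open.

## A Thermofield double state

The vacuum two-point function of the chiral current, regarded as a one-form in each argument, is proportional to $dX_1dX_2/(X_1-X_2)^2$. It is invariant under the steady evolution $X\to e^{\kappa t}X$. Setting $X=\pm\ell e^{-\kappa u}$ on the two sides of the horizon gives

$$\frac{dX_1\,dX_2}{(X_1-X_2)^2}=\frac{\kappa^2\,du_1du_2}{4\sinh^2\frac{\kappa(u_1-u_2)}2}\quad\text{or}\quad-\frac{\kappa^2\,du_1du_2}{4\cosh^2\frac{\kappa(u_1-u_2)}2}.\tag{A.1}$$

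The first expression holds for points on the same side and is thermal with $\beta=2\pi/\kappa$. The second holds for opposite sides and follows from the first by $u_2\to u_2+i\beta/2$. These are the correlators of the Gaussian state

$$|TFD\rangle\propto\sum_ie^{-\beta E_i/2}\,|i\rangle_L\otimes|i\rangle_R ,$$

in which the partner of the point $X$ is $-X$ [25].

## B Decay of the perturbation

We prove (2.11). The estimate is only a tool here, and it combines standard devices: exponential weights [26], a red-shift term [27], and a change of variables in the manner of Lax [28].

By (2.3) and (2.9), the exact equations are

$$\partial_tw_\pm+\Lambda_\pm(X,w)\,\partial_Xw_\pm=G_\pm(X,w),\tag{B.1}$$

with smooth coefficients, $\Lambda_\pm(X,0)=\lambda_\pm$, and $G_\pm=-\lambda_\pm'w_\pm+mF_\mp+O(|w|^2)$. For small $w$, both families of rays leave the domain at $X=-\delta$, and only the ingoing family enters at $X=\ell$. The problem (2.10) therefore has a unique local smooth solution, which continues as long as its $C^1$ norm stays small [29].

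On an interval of existence $[0,t_1]$, let $M_0$, $M_1$ and $M_2$ be the suprema of $e^{\omega t}\|w(t)\|$ in the norms $C^0$, $C^1$ and $L^2$ respectively. The constants $\delta$ and $\omega$ are chosen below.

*Energy estimate.* Fix $\delta_0>0$ such that the steady flow is defined, with $\lambda_-<0$, on $[-\delta_0,\ell]$. On this interval put

$$m_0=\sup|m|,\qquad \nu=2m_0+1,\qquad \psi=\tfrac12e^{\nu(X-\ell)},\qquad \psi_0=\min\psi.$$

Choose $q>0$ with $4qm_0^2\le\kappa\psi_0$, and then $0<\delta\le\min(\delta_0,q/2\kappa)$. The functional

$$\mathcal V=\int_{-\delta}^\ell\Big\{\big[q+(1-\psi)\lambda_+\big]w_+^2+(1+\psi)|\lambda_-|\,w_-^2\Big\}dX$$

is equivalent to $\|w\|_{L^2}^2$, because the square bracket is at least $q/2$.

Apart from terms containing $Q_\pm$, equation (2.9) implies

$$\partial_t(\lambda_\pm w_\pm^2)+\partial_XF_\pm^2=2mF_+F_-,\qquad \partial_tw_+^2+\partial_X(\lambda_+w_+^2)=-\kappa w_+^2+2mw_+F_-.$$

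After integration by parts, the bulk integrand in $d\mathcal V/dt$ is

$$-\psi\big[\nu(F_+^2+F_-^2)+4mF_+F_-\big]-q\kappa w_+^2+2qmw_+F_-\ \le\ -\frac{q\kappa}{2}w_+^2-\frac{\psi_0}{2}F_-^2 .$$

The boundary contribution is

$$\Big[(1+\psi)F_-^2-\lambda_+\big(q+(1-\psi)\lambda_+\big)w_+^2\Big]_{-\delta}^{\ell}\ \le\ \frac32\epsilon^2g^2 .$$

The terms containing $Q_\pm$ contribute at most $C\sqrt{\mathcal V}\,\|w\|_{C^1}^2$. By Young's inequality there is $\omega\in(0,\kappa)$, depending only on the steady flow, such that

$$\frac{d\mathcal V}{dt}\le-3\omega\mathcal V+\frac32\epsilon^2g^2+C\|w\|_{C^1}^4.$$

Since $\mathcal V(0)=0$ and $g$ has compact support, integration gives

$$M_2\le C(\epsilon+M_1^2).\tag{B.2}$$

*Derivative estimate.* Put $D_\pm=\partial_t+\Lambda_\pm\partial_X$ and $p_\pm=\partial_Xw_\pm$. Up to errors $O(|w|+\|w\|_{C^1}^2)$, equation (B.1) gives

$$D_\pm p_\pm=-2\lambda_\pm'p_\pm+m\lambda_\mp p_\mp,\qquad D_\pm w_\mp=(\lambda_\pm-\lambda_\mp)\,p_\mp.$$

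The terms in $p_\mp$ cancel in the combinations

$$z_\pm=p_\pm-\frac{m\lambda_\mp}{\lambda_\pm-\lambda_\mp}\,w_\mp,$$

which satisfy

$$D_\pm z_\pm=-2\lambda_\pm'z_\pm+O\big(|w|+\|w\|_{C^1}^2\big).\tag{B.3}$$

An outgoing ray followed backwards stays in the domain until $t=0$, where $z_+=0$. Along it the damping rate in (B.3) is $2\lambda_+'=2\kappa>\omega$.

An ingoing ray followed backwards reaches $t=0$ or $X=\ell$ within a bounded time. At $X=\ell$, equations (B.1) and (2.10) give $|z_-|\le C(\epsilon|\dot g|+|w|)$.

Integrating (B.3) along both families, we obtain

$$M_1\le C(\epsilon+M_0+M_1^2).\tag{B.4}$$

*Closing the estimates.* For every $s>0$, interpolation on a bounded interval gives $M_0\le sM_1+C_sM_2$. Taking $s$ small and using (B.2) and (B.4), we find

$$M_1\le C(\epsilon+M_1^2),$$

with $C$ independent of $t_1$. The quantity $M_1$ is continuous in $t_1$ and starts from zero. For small $\epsilon$ it therefore never exceeds $2C\epsilon$. The solution extends to all $t\ge0$ and satisfies (2.11).
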